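# Identifiability and efficient estimation for stochastic delay equations sampled at any fixed rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Küchler and Sørensen proved consistency and asymptotic normality of a pseudo-likelihood estimator for discretely observed affine stochastic delay equations, assuming identifiability and a rank condition. We prove that, at every sampling interval, the sampled law determines the number, positions and coefficients of finitely many point delays. The same holds for a nonparametric class of distributed delays, but it fails for general delay measures. With growing depth, the estimator is therefore consistent in every point-delay model. It is asymptotically efficient outside a closed null set of parameters, and this set is empty for the one-delay and exponential-kernel models.

## 1. Introduction

A *model* is a pair $(a,\sigma)$, where $\sigma>0$ and $a$ is a finite signed measure with compact support in $[0,\infty)$ such that
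$$\chi(z)=z-\int e^{-zs}\,a(ds)$$
has no zero with $\Re z\ge0$. The equation
$$dX(t)=\int X(t-s)\,a(ds)\,dt+\sigma\,dW(t)$$
then has a unique stationary solution [3]. It is centred Gaussian with covariance
$$K(t)=\frac1{2\pi}\int_{\mathbb R}e^{it\xi}S(i\xi)\,d\xi,\qquad S(z)=\frac{\sigma^2}{\chi(z)\chi(-z)}.\tag{1}$$
Fix $\Delta>0$. We observe $X_i=X(i\Delta)$ for $1\le i\le n$. Put $\gamma(j)=K(j\Delta)$ and $f(\xi)=\sum_j\gamma(j)e^{-ij\xi}$.

Consider a family of models indexed by an open set $\Theta\subset\mathbb R^p$. Let $\Theta_0\subset\Theta$ be compact, with the true value $\theta_0$ in its interior. Let $\phi_{k,j}(\theta)$ and $v_k(\theta)$ be the coefficients and error variance of the best predictor of $X_i$ from its $k$ predecessors. The pseudo-likelihood estimator $\hat\theta_{n,k}$ of *depth* $k$ [1, 11] is any measurable minimiser over $\Theta_0$ of
$$Q_{n,k}(\theta)=\log v_k(\theta)+\frac1{(n-k)v_k(\theta)}\sum_{i=k+1}^n\Big(X_i-\sum_{j=1}^k\phi_{k,j}(\theta)X_{i-j}\Big)^2 .$$
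The asymptotic Fisher information per observation is
$$I(\theta)=\frac1{4\pi}\int_{-\pi}^{\pi}(\partial_\theta\log f_\theta)(\partial_\theta\log f_\theta)^T\,d\xi .$$

### Previous results

The strongest result I know for fixed $\Delta$ is Theorem 4.2 of Küchler and Sørensen [1]. It gives consistency and asymptotic normality at fixed depth, for this estimator and for related prediction-based estimators. Its Condition 4.1 assumes twice continuous differentiability in $\theta$, a rank condition and global identifiability. The last two are left to be checked for each model.

The simpler estimator of [2] is biased at fixed $\Delta$. Reiß [4] treats continuous observation, and Nemoto and Shimizu [5] treat small noise. Boussard, Debouchage and Saulus [6] identify nonlinear drifts, but with known lags, and their consistency from discrete data requires conditions on the mesh.

The general efficiency theory for Gaussian time series [7] also assumes identifiability and nonsingular information. These assumptions matter, because different continuous-time models can have the same sampled law. This is the aliasing problem [8].

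### New results

Define two classes of models.

* **Class $\mathcal P$.** Here $a=\alpha_0\delta_0+\sum_{j=1}^N\alpha_j\delta_{r_j}$, with any $N\ge0$, any real $0<r_1<\dots<r_N$, and $\alpha_1,\dots,\alpha_N\ne0$. This is model (2) of [1].
* **Class $\mathcal D$.** Here $a=\alpha_0\delta_0+\alpha_1\delta_r+g(s)1_{[0,r]}(s)\,ds$, with any $r>0$. Either $\alpha_1\neq0$ and $g$ has bounded variation, or $\alpha_1=0$, $g\in C^\infty[0,r]$ and $g^{(l)}(r)\ne0$ for some $l\ge0$.

**Theorem 1 (aliasing).** *Let $\Delta>0$ be arbitrary.*

*(a) Two models in $\mathcal P$ with the same sequence $\gamma$ are equal.*

*(b) Two models in $\mathcal D$ with the same sequence $\gamma$ are equal.*

*(c) For every $r>0$ and $J\ge2$, there are $J$ distinct models with the same $\gamma$, all with $\sigma=1$ and $a=\alpha_0\delta_0+g(s)1_{[0,r]}(s)\,ds$, where $g$ has bounded variation.*

**Theorem 2 (estimation without identifiability assumptions).** *Let $\Delta>0$ be arbitrary. Let $\Theta$ consist of all parameters defining a model in one of these families:*

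* *the members of $\mathcal P$ with a given $N\ge1$, with $\theta=(\alpha_0,\dots,\alpha_N,r_1,\dots,r_N,\sigma^2)$;*
* *the exponential kernels $a(ds)=-be^{-us}1_{[0,r]}(s)\,ds$, $b\neq0$, with $\theta=(u,b,r,\sigma^2)$.*

*(a) For every $\theta_0$, if $k_n\to\infty$ and $n-k_n\to\infty$, then $\hat\theta_{n,k_n}\to\theta_0$ in probability.*

*(b) The set $\mathcal E=\{\theta:\det I(\theta)=0\}$ is closed in $\Theta$ and Lebesgue-null. It is empty for $N=1$ and for exponential kernels (Examples 2.1 and 2.2 of [1]). It contains no point whose delays are all multiples of $\Delta$.*

*(c) If $\theta_0\notin\mathcal E$, then $\sqrt n(\hat\theta_{n,k}-\theta_0)$ is asymptotically centred normal for every sufficiently large fixed $k$. Moreover, for every $k_n\to\infty$ with $k_n=o(n)$,*
$$\sqrt n\,(\hat\theta_{n,k_n}-\theta_0)\Rightarrow \mathcal N\big(0,I(\theta_0)^{-1}\big).$$

The statistical step holds for general families.

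**Theorem 3.** *Assume:*

* *(S) Each $\gamma_\theta(j)$ is $C^1$ in $\theta$. On each compact subset of $\Theta$, $|\gamma_\theta(j)|+|\partial_\theta\gamma_\theta(j)|\le Ce^{-c|j|}$ for some $C,c>0$.*
* *(I) $\gamma_\theta\ne\gamma_{\theta_0}$ for $\theta\in\Theta_0\setminus\{\theta_0\}$.*

*Let $n-k_n\to\infty$. If $k_n\to\infty$, then $\hat\theta_{n,k_n}$ is consistent. If $I(\theta_0)$ is nonsingular, there is a finite $k_0$ such that*
$$\sqrt{n-k_n}\,(\hat\theta_{n,k_n}-\theta_0)\Rightarrow\mathcal N(0,\Sigma_k)\quad\text{whenever }k_n\to k\in\{k_0,k_0+1,\dots,\infty\}.$$
*Furthermore, $\Sigma_k\to\Sigma_\infty=I(\theta_0)^{-1}$.*

The main advance over [1] is that identifiability and nonsingularity are proved instead of assumed. Theorem 1(c) shows that some restriction on the delay measure is necessary. The estimator also attains the full Fisher information, and only one derivative in $\theta$ is needed. The second derivative required in [1] can fail to exist when the delay is estimated (see the final remark).

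I do not know whether $\mathcal E$ is empty for $N\ge2$. I also do not treat the other weight matrices allowed in [1].

## 2. What the samples determine

By rescaling time we take $\Delta=1$, unless stated otherwise. A *root* is a zero of $\chi$. The set of roots is invariant under conjugation.

Since $\chi(z)-z$ is bounded on every right half-plane, each such half-plane contains finitely many roots. Thus $\Re\lambda\to-\infty$ as $|\lambda|\to\infty$ through the roots. Asymptotic statements about roots refer to this limit, and "all large roots" means all but finitely many.

The function $\chi$ has exponential type, so $\sum|\lambda|^{-1-\varepsilon}<\infty$ for every $\varepsilon>0$. There are infinitely many roots unless $a$ is a multiple of $\delta_0$. Indeed, if there are finitely many, Hadamard's theorem and $\chi(x)\sim x$ as $x\to+\infty$ force $\chi$ to be linear.

At a simple root, $S$ has residue
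$$\rho_\lambda=\frac{\sigma^2}{\chi'(\lambda)\chi(-\lambda)}.$$
Call a root $\lambda$ *solitary* if it is simple and no other root lies in $\lambda+2\pi i\mathbb Z$.

**Lemma 4.** *Let $G$ be meromorphic on $\mathbb C$, without poles on $i\mathbb R$, and $O(|z|^{-2})$ at infinity in every vertical strip. Suppose $\int e^{in\xi}G(i\xi)\,d\xi=0$ for all integers $n\ge0$. Then, for $0<|\zeta|<1$, the polynomial*
$$p_\zeta(n)=\sum_{e^\lambda=\zeta}\operatorname{Res}_{z=\lambda}\,e^{n(z-\lambda)}G(z)$$
*vanishes identically.*

*Proof.* Move the contour to a pole-free line $\Re z=-x$. This gives $\sum_{e^{-x}<|\zeta|<1}p_\zeta(n)\zeta^n=O(e^{-xn})$, where the sum is finite. The generating function of this sequence is holomorphic in $|w|<e^x$. But it has a pole at $1/\zeta$ unless $p_\zeta=0$. Let $x\to\infty$. ∎

Suppose two models have the same $\gamma$ and their large roots are simple. Lemma 4 with $G=S-\tilde S$ gives
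$$\sum_{e^\lambda=\zeta}\rho_\lambda=\sum_{e^{\tilde\lambda}=\zeta}\tilde\rho_{\tilde\lambda}\qquad\text{for all sufficiently small }\zeta\ne0.\tag{2}$$

## 3. Point delays: proof of Theorem 1(a)

The residues turn out to be asymptotically positive, so they cannot cancel in (2). This lets us compare the power sums $\sum e^{n\lambda}$ of the two models. We then recover the parameters from these sums by reduction modulo a prime, in the tradition of the Skolem–Mahler–Lech theorem.

### 3.1 Comparing multiplicities

Let $N\ge1$ and $r=r_N$. The equation $\chi(\lambda)=0$ gives $\lambda\sim\alpha_Ne^{-r\lambda}$. Hence $\Re\lambda=O(\log|\lambda|)$ and $\lambda^2\sim-|\lambda|^2$. Also $\chi'(\lambda)\sim r\lambda$ and $\chi(-\lambda)\sim-\lambda$. So large roots are simple, and
$$\rho_\lambda\sim c\,e^{2r\Re\lambda},\qquad c=\frac{\sigma^2}{r\alpha_N^2}>0.\tag{3}$$

Let $\mu(\zeta)$ count the roots with $e^\lambda=\zeta$, with multiplicity. We show that $\mu$ is bounded, using the following result.

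> **Schmidt's theorem [9].** Consider a nonzero complex linear recurrence sequence on $\mathbb Z$ of order $t$, such that no quotient of two distinct characteristic roots is a root of unity. Its number of zeros is bounded in terms of $t$ alone.

Put $\omega_j=e^{-2\pi ir_j}$, so that
$$\chi(\lambda+2\pi in)=\lambda-\alpha_0+2\pi in-\sum_{j=1}^N\alpha_je^{-r_j\lambda}\omega_j^n .$$
Choose $L$ divisible by the order of every root of unity that is a quotient of two of $1,\omega_1,\dots,\omega_N$. On each residue class of $n$ modulo $L$, this sequence has order at most $N+2$ and satisfies Schmidt's quotient condition. It is nonzero because it is unbounded. Since $L$ does not depend on $\lambda$, the function $\mu$ is bounded.

Now take two models in $\mathcal P$ with the same $\gamma$. By (2) and (3), either both have $N=0$ or neither does. In the first case $\gamma(n)=\sigma^2e^{\alpha_0|n|}/(2|\alpha_0|)$ determines the model.

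In the second case, (2) and (3) show that $\mu$ and $\tilde\mu$ have the same support near $0$. Along this support,
$$\frac{c\,\mu(\zeta)\,|\zeta|^{2r}}{\tilde c\,\tilde\mu(\zeta)\,|\zeta|^{2\tilde r}}\longrightarrow1\qquad(\zeta\to0).$$
The ratio $\mu/\tilde\mu$ takes finitely many values. Therefore $r=\tilde r$ and
$$c\,\mu(\zeta)=\tilde c\,\tilde\mu(\zeta)\quad\text{for all but finitely many }\zeta.\tag{4}$$

### 3.2 The power sums

Put $E=e^{\alpha_0}$ and $\beta_j=\alpha_je^{-\alpha_0r_j}$. With multi-index notation for $m\in\mathbb N_0^N$, and $\mathbf r=(r_1,\dots,r_N)$, define
$$T(t)=tE^t\sum_{m\cdot\mathbf r<t}\frac{\beta^m}{m!}\,(t-m\cdot\mathbf r)^{|m|-1},\qquad t>0.\tag{5}$$
The next identity is an analogue of Newton's formulas.

**Lemma 5.** *For $t>r$, $\sum_\lambda e^{\lambda t}=T(t)$, with roots counted with multiplicity.*

*Proof.* Put $w=z-\alpha_0$. For large $\Re z$,
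$$\log\chi(z)=\log w-\sum_{m\ne0}\frac{(|m|-1)!}{m!}\,\beta^m\,\frac{e^{-w\,m\cdot\mathbf r}}{w^{|m|}} .$$
The series (5) is dominated by $E^te^{t\sum|\beta_j|}$. Termwise integration shows that the sum in the last display is the Laplace transform of $(T(t)-E^t)/t$. Hence the Laplace transform of $tT(t)$ is
$$-(\log\chi)''(z)=\sum_\lambda(z-\lambda)^{-2},$$
where the equality follows from Hadamard's theorem.

For $\varphi\in C_c^\infty(r,\infty)$ put $\Phi(z)=\int\varphi(t)e^{zt}dt$. Parseval's formula on a line $\Re z=x$, with $x\ge1$ large, gives
$$\int\varphi(t)\,tT(t)\,dt=\frac1{2\pi i}\int\Phi(z)\sum_\lambda(z-\lambda)^{-2}dz=\sum_\lambda\int\varphi(t)\,te^{\lambda t}dt .$$
The interchange is valid because $\Phi$ decays rapidly on the line, and there $|z-\lambda|^{-2}\le(1+|z|)^2|\lambda|^{-2}$.

Since $|e^{\lambda t}|\asymp|\lambda|^{-t/r}$, the series $\sum e^{\lambda t}$ converges absolutely and locally uniformly on $(r,\infty)$. The function $T$ is also continuous there, and the lemma follows. ∎

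By (4) and Lemma 5, for integers $n>r$,
$$cT(n)-\tilde c\,\tilde T(n)=\sum_\zeta\big(c\mu(\zeta)-\tilde c\tilde\mu(\zeta)\big)\zeta^n$$
is a sum over a fixed finite set. So these numbers all lie in one finitely generated subring of $\mathbb C$.

### 3.3 Reduction modulo a prime

Merge the two lists of delays, allowing zero coefficients. After exchanging the models if necessary, $\beta_1\ne0$. The next lemma gives $(c,E,\beta)=(\tilde c,\tilde E,\tilde\beta)$. Hence $a=\tilde a$, and $\sigma=\tilde\sigma$ by (3). This proves Theorem 1(a).

**Lemma 6.** *Let $0<r_1<\dots<r_N$, let $c,\tilde c,E,\tilde E>0$, and let $\beta,\tilde\beta\in\mathbb R^N$ with $\beta_1\ne0$. Define $T,\tilde T$ by (5). Suppose $cT(n)-\tilde c\tilde T(n)$ lies in a finitely generated ring $R_0\subset\mathbb C$ for all large integers $n$. Then $(c,E,\beta)=(\tilde c,\tilde E,\tilde\beta)$.*

*Proof.* If $r_1$ is rational, write $r_1=h/q$ with positive integers $h,q$. Otherwise put $q=1$ and $h=0$. Fix an integer $s>r_N$. For the finitely many $m$ with $m\cdot\mathbf r<s$, set
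$$y_m=s-m\cdot\mathbf r,\qquad x_m=E^h(\beta_1y_m)^q,\qquad w_m=cE^s\frac{\beta^m}{m!}\,y_m^{|m|-1}.$$
Define $\tilde x_m,\tilde w_m$ in the same way. We claim that
$$\nu_\ell:=\sum_m w_mx_m^\ell-\sum_m\tilde w_m\tilde x_m^\ell=0\qquad\text{for every }\ell\ge1.\tag{6}$$
Suppose instead that $\nu_\ell\ne0$.

*Choice of a prime.* Take an integer $p_0\ge\max\{s,\ s/r_1,\ s/(r_2-r_1)\}$, omitting the last entry if $N=1$. Let $R$ be generated by $R_0$, all the parameters in the lemma, $1/p_0!$ and $1/\nu_\ell$. Let $\mathfrak p$ be a maximal ideal of $R$.

A field that is finitely generated as a ring is finite. So $R/\mathfrak p$ has some finite order $Q$, and its characteristic $p$ exceeds $p_0$. Congruences between complex numbers below are taken in the local ring $R_{\mathfrak p}$, modulo its maximal ideal. This ring contains every rational number whose denominator is prime to $p$.

*Choice of a time.* Take $\varepsilon>0$ such that no $m\cdot\mathbf r$ lies in $(s-\varepsilon,s)$. There are arbitrarily large integers $M,n$ with
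$$(M,n)\equiv(0,s)\ \ (\mathrm{mod}\ p),\qquad(M,n)\equiv(\ell q,\,s+\ell h)\ \ (\mathrm{mod}\ Q-1),$$
$$s-\varepsilon<n-Mr_1\le s .$$
For rational $r_1$, take $M=qL$ and $n=s+hL$, with $L\equiv0$ modulo $p$ and $L\equiv\ell$ modulo $Q-1$. For irrational $r_1$, the congruences fix $M$ and $n$ modulo $p(Q-1)$. The inequality can then be met because the large multiples of $r_1$ are dense modulo $1$.

*The surviving terms.* Consider the term of $M!\,T(n)$ with multi-index $k$, and put $J=\sum_j\lfloor k_j/p\rfloor$. The $p$-adic valuation satisfies
$$v_p(k!)=\sum_jv_p\big((p\lfloor k_j/p\rfloor)!\big)\le v_p\big((pJ)!\big).$$
If $pJ<M$, this is less than $v_p(M!)$, because $p\mid M$. The term is then congruent to zero. This includes the term $k=0$, which is $M!E^n$.

If $pJ\ge M$, then
$$Mr_1+s>k\cdot\mathbf r\ge pJr_1+p(r_2-r_1)\sum_{j\ge2}\lfloor k_j/p\rfloor .$$
This forces $k_j<p$ for $j\ge2$, and so $k_1\ge M$. Thus $k=Me_1+m$ with $m\cdot\mathbf r<n-Mr_1$. By the choice of $\varepsilon$, this condition is equivalent to $m\cdot\mathbf r<s$.

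For these indices every $m_j$ is less than $p$. Hence $M!/k!\equiv1/m!$, and also $n-k\cdot\mathbf r\equiv y_m$. In $R/\mathfrak p$, positive powers depend only on the exponent modulo $Q-1$. Therefore
$$M!\,cT(n)\equiv s\,cE^n\sum_{m\cdot\mathbf r<s}\frac{\beta^m}{m!}\,y_m^{|m|-1}(\beta_1y_m)^M\equiv s\sum_mw_mx_m^\ell .$$
The same computation applies to $\tilde T$, even if $\tilde\beta_1=0$. Subtracting gives
$$s\nu_\ell\equiv M!\,\big(cT(n)-\tilde c\tilde T(n)\big)\equiv0 .$$
This is impossible, because $s\nu_\ell$ is a unit of $R$. So (6) holds.

*Conclusion.* By (6) and Vandermonde's determinant, the signed measures $\sum w_m\delta_{x_m}$ and $\sum\tilde w_m\delta_{\tilde x_m}$ agree on $\mathbb R\setminus\{0\}$. The first has a unique atom of largest modulus, at $x_0\neq0$, with mass $cE^s/s$. Hence $\tilde\beta_1\ne0$, $x_0=\tilde x_0$ and $cE^s=\tilde c\tilde E^s$. This holds for every integer $s>r_N$, so $c=\tilde c$ and $E=\tilde E$.

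It follows that $x_m=\tilde x_m=x_0(y_m/s)^q$, and this number determines $m\cdot\mathbf r$. Suppose $j$ is the least index with $\beta_j\ne\tilde\beta_j$. Every $m\ne e_j$ with $m\cdot\mathbf r=r_j$ involves only indices below $j$. So the two masses at $x_{e_j}$ differ by $cE^s(\beta_j-\tilde\beta_j)\ne0$, a contradiction. ∎

## 4. Distributed delays: proof of Theorem 1(b)

**Lemma 7.** *For a model in $\mathcal D$, all large roots are simple. There are constants $C,\kappa>0$ and $c_2\in\mathbb R$ such that*
$$|\Im\lambda|=Ce^{-\kappa\Re\lambda}+o(1),\qquad\frac1{\rho_\lambda}=-\frac r{\sigma^2}\big(\lambda+c_2+o(1)\big)^2 .\tag{7}$$
*Infinitely many roots have $\Im\lambda\notin\pi\mathbb Z$, and all large roots with this property are solitary.*

*Proof.* We first write $\chi=A-e^{-rz}B$, with $A,B$ holomorphic in $\Re z<0$ and
$$A(z)=z-\alpha_0+o(1),\qquad B(z)=bz^{-d}\big(1+c_0/z+o(1/z)\big)\tag{8}$$
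uniformly as $\Re z\to-\infty$. Here $b\ne0$ and $c_0$ are real, and $d\ge0$ is an integer.

If $\alpha_1\ne0$, take $A=z-\alpha_0$ and $B=\alpha_1+\int_0^rg(r-s)e^{zs}ds$. Integration by parts and dominated convergence give $B=\alpha_1-(g(r-)+o(1))/z$.

If $\alpha_1=0$, let $d\ge1$ be least with $g^{(d-1)}(r)\neq0$, and use
$$\int_0^re^{-zs}g(s)\,ds=\sum_{l=0}^{d}\frac{g^{(l)}(0)-e^{-rz}g^{(l)}(r)}{z^{l+1}}+e^{-rz}\,o(|z|^{-d-1}).$$
Putting the terms containing $g^{(l)}(0)$ into $A$ gives (8). In both cases, Cauchy's estimates on unit discs give $A'=1+o(1)$ and $B'/B=-d/z+o(1/z)$.

At a root, (8) yields
$$\big(\lambda+c_1+o(1)\big)^{d+1}=be^{-r\lambda}\tag{9}$$
with $c_1$ real. Hence $\Re\lambda=O(\log|\lambda|)$ and $|\lambda+c_1|=|\Im\lambda|+o(1)$. Taking moduli in (9) proves the first part of (7). Simplicity and the second part follow from
$$\chi'(\lambda)=A'+A\,(r-B'/B)=r(\lambda-\alpha_0)+d+1+o(1),\qquad\chi(-\lambda)=-\lambda-\alpha_0+o(1).$$

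Next, (8) gives $\chi(\lambda+w)/\lambda\to1-e^{-rw}$, locally uniformly in $w$. By Hurwitz's theorem, large roots are uniformly separated, and each has a successor root $\lambda+2\pi i/r+o(1)$. Separation and (7) show that the only roots with the same real part as a large root $\lambda$ are $\lambda$ and $\bar\lambda$. So $\lambda$ is solitary if $\Im\lambda\notin\pi\mathbb Z$.

Finally, follow successors from a large root in the upper half-plane, obtaining a sequence $\lambda_m$. Suppose $\Im\lambda_m\in\pi\mathbb Z$ for all large $m$. The increments of $\Im\lambda_m$ tend to $2\pi/r$, so they eventually equal $2\pi/r$. The argument of the right side of (9) is then eventually constant. Hence the argument of the base $\lambda_m+c_1+o(1)$ takes finitely many values. But this argument tends to $\pi/2$, and it is eventually greater than $\pi/2$ because $\Re\lambda_m\to-\infty$. This is a contradiction. ∎

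Take two models in $\mathcal D$ with the same $\gamma$. By (7), $\Re\rho_\lambda>0$ for large roots. So (2) gives, for each large root $\lambda$, a root $\tilde\lambda\in\lambda+2\pi i\mathbb Z$ of $\tilde\chi$.

Suppose first that $\Im\lambda\notin\pi\mathbb Z$. Both roots are then solitary, so $\rho_\lambda=\tilde\rho_{\tilde\lambda}$. By (7),
$$\tilde\lambda+\tilde c_2=\pm\tau(\lambda+c_2)+o(1)$$
for a constant $\tau>0$. Since $\Re\tilde\lambda=\Re\lambda\to-\infty$, the sign is eventually positive, $\tau=1$ and $\tilde c_2=c_2$. Thus $\tilde\lambda-\lambda\to0$, and eventually $\tilde\lambda=\lambda$.

The models therefore have infinitely many common roots, so they have the same $C$ and $\kappa$ in (7). If now $\Im\lambda\in\pi\mathbb Z$, then $|\Im\tilde\lambda|-|\Im\lambda|$ lies in $\pi\mathbb Z$ and is $o(1)$. So eventually $\tilde\lambda\in\{\lambda,\bar\lambda\}$, and again $\tilde\chi(\lambda)=0$.

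By symmetry, the two models have the same large roots. Hadamard's theorem and $\tilde\chi(x)/\chi(x)\to1$ as $x\to+\infty$ give $\tilde\chi=R\chi$, with $R$ rational and $R(\infty)=1$. Equality of residues gives $R(z)R(-z)=\tilde\sigma^2/\sigma^2$ at infinitely many points, and hence identically. The zeros and poles of $R$ lie in $\Re z<0$, so none can cancel against those of $R(-z)$. Therefore $R=1$, $a=\tilde a$ and $\sigma=\tilde\sigma$. ∎

## 5. Exact aliases: proof of Theorem 1(c)

We construct the spectral densities first and then factorise them.

**The densities.** Choose an integer $L\ge2J/r$. For a large parameter $Y$ and $1\le j\le J$, put
$$m_j=2\pi Lj,\qquad y_j=\sqrt{Y^2+m_j^2}.$$
Let $P$ be the real polynomial of degree less than $J$ with
$$P\big(\cosh(y_j/L)\big)=\frac{2m_jy_j}{\sinh(y_j/L)},\qquad1\le j\le J,$$
and put $w(\xi)=\sin(\xi/L)\,P(\cos(\xi/L))$. The function $w$ is odd, has period $2\pi L$, and satisfies $w(iy_j)=2im_jy_j$.

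As $Y\to\infty$, the interpolation nodes have order $e^{Y/L}$ and their gaps have order $e^{Y/L}/Y$. Lagrange's formula gives $\sup_{\mathbb R}|w|=O(Y^Je^{-Y/L})$. Fix $Y$ so large that $A(\xi)=\xi^2+Y^2-w(\xi)$ is positive on $\mathbb R$. Define
$$s_j(\xi)=\frac12\Big(\frac1{A(m_j+\xi)}+\frac1{A(m_j-\xi)}\Big).$$
These functions are positive and even. They are distinct because $s_j(0)=y_j^{-2}$. For every integer $n$,
$$\int e^{in\xi}s_j(\xi)\,d\xi=\int\frac{\cos n\xi}{A(\xi)}\,d\xi ,$$
which does not depend on $j$. By (1), it remains to write each $s_j$ as $|\chi(i\xi)|^{-2}$ for a model of the stated form.

**Factorisation.** We use the Wiener–Hopf method. Drop the index $j$ and put $D=\xi^2+y^2$ and $V=2m\xi-w(\xi)$. Then $A(m\pm\xi)=D\pm V$, so $|V|<D$ on $\mathbb R$ and
$$F:=1/s=D-V^2/D .$$
Since $V(\pm iy)=0$, the function $F$ is entire. It has exponential type at most $2J/L\le r$ and polynomial growth on $\mathbb R$.

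Put $\varphi=\log(1-V^2/D^2)$. At real infinity, $\varphi=-4m^2\xi^{-2}+O(|\xi|^{-3})$ and $\varphi'=O(|\xi|^{-3})$. So $\varphi$, $\xi\varphi$ and $\xi^2\varphi+4m^2$ lie in the Sobolev space $H^1(\mathbb R)$. They are therefore Fourier transforms of integrable functions. Hence $\varphi(\xi)=\int e^{-i\xi t}\ell(t)\,dt$, where $\ell$ is real and even, $\ell,\ell'\in L^1$, and $\ell''$ is a finite measure.

Let $\Lambda$ be the Laplace transform of $\ell_+=\ell\,1_{(0,\infty)}$, and define
$$\chi(z)=(z+y)e^{\Lambda(z)},\qquad\Re z\ge0 .$$
This function has no zeros, and $|\chi(i\xi)|^2=De^{\varphi}=F$.

The function $e^\Lambda-1$ is the Laplace transform of
$$u=\sum_{k\ge1}\ell_+^{*k}/k!=\ell_++\ell_+*\ell_+*\nu,$$
where $\nu$ is a finite signed measure on $[0,\infty)$. The distributional derivative of $\ell_+$ is a finite measure. It follows that, on $(0,\infty)$, both $u$ and $u'$ are integrable and have bounded variation. Integration by parts gives $\chi(z)=z-\int e^{-zs}a(ds)$, with
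$$a=-\big(y+u(0+)\big)\delta_0-(u'+yu)\,ds .$$

**Support.** By the Paley–Wiener–Schwartz theorem, $F$ is the Fourier transform of a distribution supported in $[-r,r]$. The function $1/\chi(-i\xi)=e^{-\Lambda(-i\xi)}/(y-i\xi)$ is the Fourier transform of an integrable function supported in $(-\infty,0]$. Their product is $\chi(i\xi)$, the Fourier transform of $\delta_0'-a$. So $a$ vanishes on $(r,\infty)$. ∎

## 6. The estimator: proof of Theorem 3

### 6.1 Predictors, uniformly in the depth

We use exponential weights, as in the Combes–Thomas argument. Write $\langle x,y\rangle=\sum_{j\ge0}x_jy_j$ and $\hat x(\xi)=\sum_{j\ge0} x_je^{ij\xi}$.

By (1), $f_\theta(\xi)=\sum_lS_\theta(i(\xi+2\pi l))>0$. By (S), it is jointly continuous. So the matrices $\Gamma_\theta=(\gamma_\theta(j-l))_{j,l\ge0}$ satisfy $\Gamma_\theta\ge2c_0>0$ on $\ell^2$, uniformly on a compact neighbourhood of $\Theta_0$.

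Let $H$ be the real Hilbert space with norm $\|x\|^2=\sum e^{2\eta j}x_j^2$. On $H$, the operator $\Gamma_\theta$ is unitarily equivalent to $(\gamma_\theta(j-l)e^{\eta(j-l)})$ on $\ell^2$. This matrix differs from $\Gamma_\theta$ in norm by at most $\sum_j|\gamma_\theta(j)|\,|e^{\eta j}-1|$. For small $\eta>0$, (S) therefore gives
$$(x,\Gamma_\theta x)_H\ge c_0\|x\|^2,$$
and shows that $\theta\mapsto\Gamma_\theta$ is $C^1$ in operator norm on $H$.

For $k\in\bar{\mathbb N}=\mathbb N\cup\{\infty\}$, let $\Pi_k$ project onto the coordinates $j\le k$. Let $G_k(\theta)y$ be the solution $x\in\Pi_kH$ of $\Pi_k\Gamma_\theta x=\Pi_ky$. By the Lax–Milgram and Céa lemmas, $\|G_k\|\le1/c_0$ and $G_k\to G_\infty$ strongly. Also
$$G_k(\theta)-G_k(\theta')=G_k(\theta)(\Gamma_{\theta'}-\Gamma_\theta)G_k(\theta').$$
Hence $u_k=G_ke_0$ and $\partial_\theta u_k=-G_k(\partial_\theta\Gamma_\theta)u_k$ are jointly continuous on the compact space $\bar{\mathbb N}\times\Theta_0$. Since $u_{k,0}=\langle u_k,\Gamma_\theta u_k\rangle>0$, the same holds for $b_k=u_k/\sqrt{u_{k,0}}$ and $\partial_\theta b_k$.

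Under $\theta$, the variable $\varepsilon_i=\sum_jb_{k,j}X_{i-j}$ has variance one and is orthogonal to the $k$ predecessors of $X_i$. For finite $k$ this means
$$b_k=v_k^{-1/2}(1,-\phi_{k,1},\dots,-\phi_{k,k},0,\dots).$$
For $k=\infty$, the sequence $(\varepsilon_i)$ is white noise, so
$$|\hat b_\infty|^2f_\theta=1.\tag{10}$$

### 6.2 The contrast and consistency

Let $\bar n=n-k$. For all $j,l\ge0$, using the two-sided stationary process, put
$$Z_{jl}=\bar n^{-1/2}\sum_{i=k+1}^n\big(X_{i-j}X_{i-l}-\gamma_{\theta_0}(j-l)\big),\qquad Z(x,y)=\sum_{j,l}Z_{jl}x_jy_l .$$
The Gaussian fourth-moment formula gives $\mathbb EZ_{jl}^2\le2\sum_m\gamma_{\theta_0}(m)^2$. So the norm of the bilinear form $Z$ on $H$ satisfies
$$\mathbb E\|Z\|^2\le\sum_{j,l}e^{-2\eta(j+l)}\,\mathbb EZ_{jl}^2\le C,\tag{11}$$
uniformly in $n$ and $k$.

Write $b=b_k(\theta_0)$ and $h=b_k(\theta)-b$, with zeroth coordinates $b_0$ and $h_0$. Since $\Pi_k\Gamma_{\theta_0}b=e_0/b_0$, expanding the square gives
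$$Q_{n,k}(\theta)-Q_{n,k}(\theta_0)=D_k(\theta)+\bar n^{-1/2}\big(2Z(b,h)+Z(h,h)\big),\tag{12}$$
where
$$D_k(\theta)=\langle h,\Gamma_{\theta_0}h\rangle+2\Big(\frac{h_0}{b_0}-\log\Big(1+\frac{h_0}{b_0}\Big)\Big).$$
The function $D_k$ is nonnegative and vanishes only if $h=0$. By (10) and (I), $D_\infty$ vanishes only at $\theta_0$. If $k_n\to\infty$, the right side of (12) converges to $D_\infty$ uniformly on $\Theta_0$, in probability. This proves consistency.

### 6.3 The score

Sample autocovariances of a Gaussian linear process with absolutely summable coefficients are jointly asymptotically normal, with Bartlett's covariance [10, §7.3]. This applies here, because $\sqrt{f_{\theta_0}}$ is analytic. In spectral form it says that, for finitely supported $x,y$,
$$Z(x,y)\Rightarrow\mathcal N\Big(0,\ \frac1\pi\int_{-\pi}^{\pi}\big(\Re(\hat x\,\overline{\hat y})\big)^2f_{\theta_0}^2\,d\xi\Big)\qquad(\bar n\to\infty),$$
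and the variances converge. By (11) and approximation, both statements extend to sequences $x_n\to x$ and $y_n\to y$ in $H$.

Put $U_n=Z(b_{k_n}(\theta_0),\partial_\theta b_{k_n}(\theta_0))$. If $k_n\to k\in\bar{\mathbb N}$, the Cramér–Wold device gives $U_n\Rightarrow\mathcal N(0,V_k)$, where
$$V_k=\frac1{4\pi}\int_{-\pi}^{\pi}\big(\partial_\theta|\hat b_k|^2\big)\big(\partial_\theta|\hat b_k|^2\big)^Tf_{\theta_0}^2\,d\xi .$$
By continuity and (10), $V_k\to V_\infty=I(\theta_0)$.

For $t\in\mathbb R^p$, let $\dot b$ be the derivative of $b_k$ at $\theta_0$ in the direction $t$. Define the symmetric matrix $J_k$ by
$$t^TJ_kt=\langle\dot b,\Gamma_{\theta_0}\dot b\rangle+\kappa^2,\qquad\kappa=\dot b_0/b_0 .$$
Then $J_k\to J_\infty$.

For $k=\infty$, write $\sum_j\dot b_jX_{i-j}=\kappa\varepsilon_i+Y_i$. The variable $Y_i$ depends only on $X_{i-1},X_{i-2},\dots$, and $\varepsilon_i$ is independent of these. So
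$$Z(b,\dot b)=\bar n^{-1/2}\sum_i\big(\kappa(\varepsilon_i^2-1)+\varepsilon_iY_i\big)$$
is a normalised sum of martingale differences. Its variance is $2\kappa^2+\mathbb EY_i^2=t^TJ_\infty t$. Hence $J_\infty=V_\infty=I(\theta_0)$.

### 6.4 Asymptotic normality

Joint continuity of $\partial_\theta b_k$ gives, uniformly in $k$,
$$D_k(\theta_0+\delta)=\delta^TJ_k\delta+o(|\delta|^2).$$
Assume $I(\theta_0)$ is nonsingular. Then there are $k_0$ and $c>0$ such that
$$D_k(\theta)\ge c|\theta-\theta_0|^2\qquad(\theta\in\Theta_0,\ k\ge k_0).$$
Near $\theta_0$ this follows from the expansion. Elsewhere it follows from the uniform convergence of $D_k$ to $D_\infty>0$.

Also $\|h\|\le C|\theta-\theta_0|$. The right side of (12) is at most zero at the minimiser, so $\sqrt{\bar n}\,|\hat\theta_{n,k_n}-\theta_0|\le C\|Z\|=O_P(1)$. Finally, uniformly for bounded $t$,
$$\bar n\big(Q_{n,k_n}(\theta_0+t/\sqrt{\bar n})-Q_{n,k_n}(\theta_0)\big)=t^TJ_kt+2t^TU_n+o_P(1).$$
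Completing the square gives $\sqrt{\bar n}(\hat\theta_{n,k_n}-\theta_0)=-J_k^{-1}U_n+o_P(1)$. The theorem follows with $\Sigma_k=J_k^{-1}V_kJ_k^{-1}$. ∎

For a given finite $k$, this argument needs only that $b_k(\theta)\ne b_k(\theta_0)$ for $\theta\neq\theta_0$ and that $\partial_\theta b_k(\theta_0)$ has rank $p$. It therefore also covers every depth satisfying Condition 4.1(b),(c) of [1].

## 7. Proof of Theorem 2

**Conditions (S) and (I).** In both families $\chi_\theta(z)$ is jointly smooth. On right half-planes, $\chi_\theta(z)-z=O(1)$ and $\partial_\theta\chi_\theta(z)=O(1+|z|)$, locally uniformly in $\theta$. So $\Theta$ is open. On each compact subset of $\Theta$, there is $c>0$ with $|\chi_\theta(z)|\ge c(1+|z|)$ for $|\Re z|\le c$.

Both $S_\theta$ and $\partial_\theta S_\theta$ are $O(|z|^{-2})$ at infinity in vertical strips, locally uniformly in $\theta$. Differentiating (1) and moving the contour to $\Re z=-c$ proves (S). Condition (I) follows from Theorem 1(a),(b). Theorem 3 now gives parts (a) and (c).

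**Part (b).** The set $\mathcal E$ is closed because $I$ is continuous. We claim that $\theta\notin\mathcal E$ whenever $\chi_\theta$ has infinitely many solitary roots.

Suppose $t^TI(\theta)t=0$, and let a dot denote the derivative in the direction $t$. Then $\dot f=0$, so $\dot\gamma=0$ and Lemma 4 applies to $\dot S$. At a solitary root $\lambda$, the coefficient of $n$ in $p_{e^\lambda}(n)$ is $-\rho_\lambda\dot\chi(\lambda)/\chi'(\lambda)$. Thus $\dot\chi$ vanishes at infinitely many roots.

For point delays,
$$-\dot\chi(\lambda)=\dot\alpha_0+\sum_{j=1}^N(\dot\alpha_j-\lambda\alpha_j\dot r_j)e^{-r_j\lambda},\qquad\lambda\sim\alpha_Ne^{-r_N\lambda}.$$
If some $\dot r_j\ne0$, the term $\lambda\alpha_j\dot r_je^{-r_j\lambda}$ with the largest such $j$ dominates. If all $\dot r_j=0$ and some $\dot\alpha_j\ne0$, the term with the largest such $j$ dominates. In either case $\dot\chi(\lambda)\ne0$ for all large roots. So all $\dot r_j$ and $\dot\alpha_j$ vanish.

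For exponential kernels,
$$(z+u)\chi(z)=z^2+uz+b-be^{-(z+u)r}.$$
Differentiating in the direction $t$ shows that the polynomial
$$\dot uz+\dot b-(z^2+uz+b)\big(\dot b/b-r\dot u-\dot r(z+u)\big)$$
vanishes at every common zero of $\chi$ and $\dot\chi$. It is therefore zero. Comparing coefficients gives $\dot r=\dot u=\dot b=0$.

In both families, $\dot\gamma(0)=0$ then forces the $\sigma^2$-component of $t$ to vanish. So $t=0$, which proves the claim.

One-delay models and exponential kernels belong to $\mathcal D$. They have infinitely many solitary roots by Lemma 7, so $\mathcal E$ is empty for them. If all delays are integers, then $\chi(\lambda+2\pi in)=2\pi in$ at every root $\lambda$, so all large roots are solitary.

For general $N$, restore $\Delta$. For fixed $\theta$ there are countably many differences of roots. Hence, for all but countably many $\Delta$, no nonzero difference lies in $(2\pi i/\Delta)\mathbb Z$, and $I(\theta)$ is nonsingular.

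The process $X(\tau t)$ has parameter $\theta^\tau=(\tau\alpha,\mathbf r/\tau,\tau\sigma^2)$. So the information is singular at $(\theta^\tau,\Delta)$ exactly when it is singular at $(\theta,\tau\Delta)$. For fixed $\Delta$, each orbit $\{\theta^\tau:\tau>0\}$ therefore meets $\mathcal E$ in a countable set. The map $(\theta,\tau)\mapsto\theta^\tau$ is a diffeomorphism from $\{\theta\in\Theta:r_N=1\}\times(0,\infty)$ onto $\Theta$. By Fubini's theorem, $\mathcal E$ is null. ∎

**Remark (why one derivative matters).** Let $N=1$. On $[0,r]$, the covariance equals an explicit function $K^*(t;r)$ that extends analytically in $(t,r)$ [1, (8)–(9)]. The equation $K'(t)=\alpha_0K(t)+\alpha_1K(|t-r|)$ and the condition $K'(0+)=-\sigma^2/2$ give, near $t=r$,
$$K(t)=K^*(t;r)-\tfrac12\alpha_1\sigma^2(t-r)_+^2+O\big((t-r)_+^3\big).$$
So $\gamma(j)$ is not twice differentiable in $r$ at $r=j\Delta$. The theorem of [1] therefore does not cover estimation of the delay at these points, while Theorem 2 does.

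## References

1. U. Küchler and M. Sørensen, Statistical inference for discrete-time samples from affine stochastic delay differential equations. *Bernoulli* 19 (2013), 409–425.
2. U. Küchler and M. Sørensen, A simple estimator for discrete-time samples from affine stochastic delay differential equations. *Stat. Inference Stoch. Process.* 13 (2010), 125–132.
3. A. A. Gushchin and U. Küchler, On stationary solutions of delay differential equations driven by a Lévy process. *Stochastic Process. Appl.* 88 (2000), 195–211.
4. M. Reiß, Adaptive estimation for affine stochastic delay differential equations. *Bernoulli* 11 (2005), 67–102.
5. H. Nemoto and Y. Shimizu, Statistical inference for discretely sampled stochastic functional differential equations with small noise. *Stat. Inference Stoch. Process.* 27 (2024); arXiv:2303.10807.
6. J. Boussard, A. Debouchage and T. Saulus, Identifiability guarantees for drivers and dynamics of delayed physical systems. arXiv:2609.37944 (2026).
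7. K. Dzhaparidze, *Parameter Estimation and Hypothesis Testing in Spectral Analysis of Stationary Time Series*. Springer, 1986.
8. P. C. B. Phillips, The problem of identification in finite parameter continuous time models. *J. Econometrics* 1 (1973), 351–362.
9. W. M. Schmidt, The zero multiplicity of linear recurrence sequences. *Acta Math.* 182 (1999), 243–282.
10. P. J. Brockwell and R. A. Davis, *Time Series: Theory and Methods*, 2nd ed. Springer, 1991.
11. A. V. Vecchia, Estimation and model identification for continuous spatial processes. *J. Roy. Statist. Soc. B* 50 (1988), 297–312.
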